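\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\proof{\noindent{\sl Proof:}\ }
\def\cqfd{\hfill$\Box$\medskip}
\def\C{{\cal C}}
\def\J{{\cal J}}
\def\one{{\bf 1}}
\def\Hom{{\rm Hom}}
\def\ev#1{\langle #1\rangle}

\title{Lattice Chern-Simons theory and Heegaard diagrams:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Buffenoir associated to a Heegaard diagram of a closed 3-manifold $M$ a ratio $\J_M$ of correlation functions of quantum group lattice gauge theory. He stated that $\J_M$ is an invariant, equal to the Reshetikhin-Turaev invariant $RT(M)$. The first assertion is true. The second is false as printed: the correct value is $RT(M)RT(-M)$. We prove this by sliding curves over delta functions and using the cyclicity of the invariant measure. The proof needs no $6j$-symbols, no topological field theory and no appeal to Kirby's theorem. It also gives $RT(M)$ itself, with its phase, as a ratio of lattice correlation functions, and it confirms Buffenoir's formula for Wilson loops in three dimensions.
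\end{abstract}

\section{Introduction}

The phase space of Chern-Simons theory \cite{W} on $\Sigma\times{\bf R}$ consists of the gauge classes of flat connections on the surface $\Sigma$. Fock and Rosly \cite{FR} described it by means of connections on a graph. Quantizing their description leads to a lattice gauge theory whose symmetry is a quantum group \cite{AGS,BR1,BR2}. In this theory each simple closed curve $C$ has a delta function $\delta_C$, which forces the holonomy along $C$ to be trivial.

Let $(x,y)$ and $(x,z)$ be Heegaard diagrams of $M$ and of $S^3$, drawn on the same surface. The main theorem of Buffenoir \cite[Section 4.2]{Bu} concerns the ratio
$$\J_M=\frac{\ev{\delta_y\delta_x}}{\ev{\delta_z\delta_x}},$$
where $\delta_x=\prod_i\delta_{x_i}$. It asserts that $\J_M$ is an invariant of $M$ and that $\J_M=RT(M)$. This equality cannot be proved, since lens spaces contradict it at every level.

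The present paper has two aims:
\begin{itemize}
\item to prove as simply as possible, for all $M$ and all diagrams, that $\J_M$ is an invariant and that $\J_M=RT(M)RT(-M)$;
\item to obtain the lattice description of $RT(M)$ which \cite{Bu} was seeking, by putting a third delta function in the numerator.
\end{itemize}

The corrected value is the Turaev-Viro invariant, normalized to be $1$ on $S^3$, by the theorem of Turaev and Walker \cite{Tu,Wa}. We have not seen the correction recorded, but it could be derived from earlier work in two ways.

The first uses the representation theory of the algebra of observables \cite{AS}. The expectation value is proportional to the trace on the space of states of the Reshetikhin-Turaev field theory \cite[Section 5]{BFK2}, and one then applies the gluing axiom.

The second is shorter and is the closest to ours. One converts the expectation value into the chain-mail link of Roberts \cite{Ro}; see also Boulatov \cite{Bo}, who builds a lattice gauge theory from Heegaard diagrams. Roberts shows that surgery on this link gives $M\#(-M)$ and that its signature vanishes. He concludes by the topological invariance of $RT$, hence by Kirby's theorem. An account, with an extension to graphs, is given in \cite{BGM}.

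We replace the conversion and these three steps by the four equalities (\ref{chain}). They show directly that the numerator of $\J_M$ factors into the evaluation of any given surgery link and that of its mirror image. Apart from general position and triangulations, the only topological input is Singer's theorem, which \cite{Bu} also uses. The theorems of Lickorish and of Reshetikhin and Turaev serve only to give a meaning to the symbol $RT(M)$.

The tools are not new. The graphical form of the lattice theory and the cyclicity of its measure are found in Bullock, Frohman and Kania-Bartoszy\'nska \cite{BFK1,BFK2}. Sliding and encircling are Lickorish's techniques \cite{Li2}. Independence of the lattice goes back to \cite{AGS,BR1}, and invariance under Heegaard moves is checked in the same spirit in \cite{Bu,Ro,Bo}. Heegaard diagrams built from a surgery link are classical \cite{BP,Cl}. What we add is the factorization argument of Lemma \ref{identification} and its consequences for the statement of \cite{Bu}. Every property of the correlation functions that we need is proved below.

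\section{Lattice gauge theory in graphical form}

\subsection{Quantum groups and ribbon graphs}

Let $\C$ be a semisimple ribbon category over ${\bf C}$ with finitely many simple objects $\alpha$, called colours. The unit $\one$ is the trivial colour. We write $d_\alpha$ for the quantum dimension and $\theta_\alpha$ for the twist, and we assume that $\Delta=\sum_\alpha d_\alpha^2$ is not zero. The case treated in \cite{Bu} is that of the physical representations of $U_q(sl_2)$ at a root of unity, with the truncated tensor product.

We use the usual calculus of $\C$-coloured ribbon graphs \cite[Chapter I]{Tu}. A ribbon graph in a ball represents a morphism of $\C$ which depends only on its isotopy class. A {\sl local relation} replaces it by a linear combination of graphs representing the same morphism. A closed graph $A\subset S^3$ has a scalar value $[A]$, with $[\emptyset]=1$.

For a framed link $K$, we denote by $\delta_K$ the link $K$ with each component coloured by $\sum_\alpha d_\alpha\,\alpha$. The orientation of $K$ plays no role.

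The category is {\sl modular} if the matrix of values of the coloured Hopf link is invertible. This holds for $U_q(sl_2)$ when $q^{1/2}$ is a primitive $4r$-th root of unity, as in \cite{RT}. We shall use modularity through the following standard consequence \cite[Section II.3]{Tu}:
\begin{quote}
{\bf Encircling.} If $c$ is a $0$-framed meridian of a strand of colour $\alpha$, then $\delta_c$ may be replaced by the factor $\Delta$ when $\alpha$ is trivial, and by $0$ otherwise.
\end{quote}

\subsection{Invariant measure and correlation functions}

Let $\Sigma$ be a closed connected oriented surface, and let $I=[0,1]$. A {\sl lattice} is a finite graph $G\subset\Sigma$ whose complementary regions, the faces, are open discs. Its regular neighbourhood $F$ has one disc for each vertex, one band for each edge, and one boundary curve for each face.

\begin{definition}[Observables]
An observable is a linear combination of coloured ribbon graphs in $F\times I$, modulo isotopy and local relations. The product $AB$ is obtained by placing $A$ above $B$. Curves drawn on the surface carry the surface framing. The Wilson loop $W_C^\alpha$ is the curve $C$ coloured by $\alpha$, so that $\delta_C=\sum_\alpha d_\alpha W_C^\alpha$.
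\end{definition}

For an object $X$, let $P_X$ be the projection onto its trivial isotypic part. We have $P_X=\sum_i\phi_i\psi_i$, where the $\phi_i:\one\to X$ and the $\psi_i:X\to\one$ are dual bases. For colours $\alpha$ and $\beta$, Schur's lemma gives
\begin{equation}\label{cut}
P_\alpha=0\ \ (\alpha\neq\one),\qquad
P_{\alpha\otimes\beta^*}=0\ \ (\alpha\neq\beta),\qquad
P_{\alpha\otimes\alpha^*}=d_\alpha^{-1}\,{\rm cup}\circ{\rm cap}.
\end{equation}

\begin{definition}[Invariant measure and correlation functions]
Draw an observable $A$ on $F$. Across the middle of each band insert $P_X=\sum_i\phi_i\psi_i$, where $X$ is the tensor product of the strands passing there. Each term falls apart into closed diagrams, one at each vertex. Multiply their values and sum the terms. The result is $h(A)$, and the correlation function of $A$ is
$$\ev{A}=h(A\,\delta_{\partial F}).$$
\end{definition}

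The form $h$ is well defined. Indeed $P_Yf=fP_X$ for every $f:X\to Y$, so crossings, cups, caps and coupons can pass through the middle of a band. All other elementary isotopies, and all local relations, can be performed inside a vertex disc.

\medskip
\noindent{\bf Comparison with the matrix notation.} In \cite{Bu} the same quantities are written with matrices $u^\alpha(e)$ attached to the edges. The translation is as follows (compare \cite{BFK1}). Draw the successive factors of a monomial as strands along their bands, at decreasing heights. At each vertex bring the ends horizontally onto one vertical line, without crossing the cilium. They now stand in the order of the monomial, and the intertwiner which contracts the matrix indices is attached there as a coupon. The defining relations then read:
\begin{itemize}
\item {\sl Commutation rules.} Exchanging the heights of two strands in different bands creates a crossing at a common vertex. Its sign is given by the cilium order.
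\item {\sl Decomposition and inversion rules.} Two consecutive strands in one band can be fused. A strand which runs along a band and returns can be pulled back.
\item {\sl Quasi-associativity.} A change of parentheses inserts an associator at each vertex, which the graphical calculus leaves implicit.
\end{itemize}
In a Wilson loop the contractions are evaluation morphisms, and they join the strands into the curve $C$. Each joint is a U-turn in a vertical plane. It leaves a half twist whose sign is given by the cilium order, and is reversed at the base point. The prefactor $v_\alpha^{\frac12(\sum_i\epsilon(x_i,C)-\epsilon(x_0,C))}$ of \cite{Bu} compensates for these half twists and restores the surface framing.

Finally, the measure of \cite{Bu} is computed by reordering a monomial, fusing until each edge occurs once, and keeping the trivial colour on each edge. The first two operations are isotopies and local relations. The third is the insertion of $P$.

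\section{Three properties of the correlation functions}

Modularity is not needed in this section.

\begin{lemma}[Sliding]\label{slide}
Let $K$ be a framed knot disjoint from a ribbon graph $A$. Let $A'$ be obtained by a band sum of a strand of $A$ with the parallel of $K$ given by the framing. Then $A\cup\delta_K=A'\cup\delta_K$.
\end{lemma}

\proof Bring the strand, of colour $X$, along the band until it lies beside $K$. Insert
$${\rm id}_{X\otimes\alpha}=\sum_{\beta,i}d_\beta\,f_if_i',$$
where $(f_i)$ and $(f_i')$ are bases of $\Hom(\beta,X\otimes\alpha)$ and $\Hom(X\otimes\alpha,\beta)$, dual for the quantum trace. Two trivalent vertices now divide $K$ into a short arc coloured $\beta$ and a long arc coloured $\alpha$, with the symmetric weight $d_\alpha d_\beta$. Rotating the legs of the vertices preserves the trace pairing. We may therefore use the same identity backwards to sum over $\alpha$. This leaves $X$ and $\beta$ side by side along the long arc, which is $A'\cup\delta_K$. \cqfd

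The curves of $\partial F$ can be moved to any height, and pushing a strand across a face is a slide over one of them. Hence $\ev{A}$ is defined for ribbon graphs in $\Sigma\times I$, and it is invariant under isotopies, local relations and slides there.

\begin{lemma}[Change of lattice]\label{lattice}
For $A\subset\Sigma\times I$, the number $\ev{A}$ does not depend on the lattice.
\end{lemma}

\proof The following operations preserve $\ev{A}$.

(a) Subdividing an edge. This follows from $P^2=P$.

(b) Erasing an edge with a free end. Both $A$ and the face curve can be pulled out of its band.

(c) Erasing an edge between two different faces. Move $A$ off its band, so that only the two face curves remain there. By (\ref{cut}) they receive the same colour $\alpha$ and are joined into the boundary of the merged face, with weight $d_\alpha^2/d_\alpha=d_\alpha$.

Up to isotopy, two lattices have a common refinement, so it suffices to return to $G$ from a refinement of $G$. Apply (c) to edges not contained in $G$ for as long as possible. The remaining extra edges disconnect no face of $G$, so they form trees hanging from $G$. Remove them by (b), and undo the subdivisions by (a). \cqfd

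\begin{lemma}[Cyclicity]\label{trace}
For all $A$ and $B$ we have $\ev{AB}=\ev{BA}$.
\end{lemma}

\proof Since $\delta_{\partial F}$ is central, it is enough to prove $h(AB)=h(BA)$. By local relations and linearity, we may assume that $A$ has one strand of simple colour in each band $e$, and one coupon $a_s:\one\to X_1\otimes\cdots\otimes X_n$ at each vertex $s$. We assume the same for $B$, with coupons $b_s$ and oppositely directed strands. By (\ref{cut}) both sides vanish unless the colours agree on every edge. Write $d_e$ and $\theta_e$ for their dimensions and twists.

Draw each vertex disc with its bands leaving from the top and with $a_s$ to the left of $b_s$. Let the strand of $A$ enter each band to the left of the strand of $B$. The two strands must then cross once in each band. Now apply (\ref{cut}).

In $AB$, the crossing in each band becomes a negative curl. At each vertex there remain $n$ arcs from $a_s$ to $b_s$, any two of which cross once. They form the braid $\omega^{-1}$, where $\omega$ is the positive half twist. In $BA$ all crossings are reversed. Reading $b_s$ as a morphism $X_n\otimes\cdots\otimes X_1\to\one$, we obtain
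$$h(AB)=\prod_e\frac{\theta_e^{-1}}{d_e}\,\prod_s b_s\,\omega^{-1}a_s,\qquad
h(BA)=\prod_e\frac{\theta_e}{d_e}\,\prod_s b_s\,\omega\,a_s.$$
The twist of $X_1\otimes\cdots\otimes X_n$ is $\theta_{X_1}\cdots\theta_{X_n}\,\omega^2$, and by naturality it fixes $a_s$. Hence $\omega a_s=(\theta_{X_1}\cdots\theta_{X_n})^{-1}\omega^{-1}a_s$. Each edge has two ends, so the two products are equal. \cqfd

\section{Invariants of three manifolds}

In this section $M$ is a closed connected oriented 3-manifold, and $-M$ is $M$ with the opposite orientation.

\subsection{Heegaard diagrams and surgery}

\begin{definition}[Heegaard diagrams]
A cut system on a surface $\Sigma$ of genus $g$ is a family of $g$ disjoint simple closed curves with connected complement. Two cut systems $x,y$ define a manifold
$$M(x,y)=H_x\cup(\Sigma\times I)\cup H_y,$$
oriented like $\Sigma\times I$. Here the curves $x$ bound discs in the lower handlebody $H_x$, and the curves $y$ bound discs in the upper handlebody $H_y$. The pair $(x,y)$ is a Heegaard diagram of this manifold. An augmented diagram of $M$ is a triple $(x,y,z)$ with $M(x,y)\cong M$ and $M(x,z)\cong S^3$.
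\end{definition}

\begin{proposition}[Reidemeister, Singer \cite{Si}]
Two Heegaard diagrams of $M$ are related, up to an orientation preserving diffeomorphism, by a finite sequence of the following moves and their inverses:
\begin{itemize}
\item an isotopy of one of the two cut systems;
\item a slide of a curve over another curve of the same system;
\item a stabilization, that is, a connected sum with a torus carrying two curves $a,b$ which cross once, $a$ being added to $x$ and $b$ to $y$.
\end{itemize}
\end{proposition}

Every $M$ is obtained by surgery on a framed link $L\subset S^3$ \cite{Li1}. Let $k$ be the number of components of $L$, and $\sigma(L)$ the signature of its linking matrix. For modular $\C$, fix a square root $D$ of $\Delta$. The number $\kappa=D^{-1}\sum_\alpha d_\alpha^2\theta_\alpha$ is not zero, and the Reshetikhin-Turaev invariant \cite{RT,Tu} is
$$RT(M)=\kappa^{-\sigma(L)}D^{-k}\,[\delta_L].$$
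As in \cite{Bu}, it is normalized by $RT(S^3)=1$. The mirror image $\bar L$ presents $-M$ and has the opposite signature, so
\begin{equation}\label{square}
RT(M)\,RT(-M)=\Delta^{-k}\,[\delta_L]\,[\delta_{\bar L}].
\end{equation}
For $U_q(sl_2)$ this number is $|RT(M)|^2$.

Each surgery link $L$ of $M$ gives an augmented diagram, as follows. Triangulate $S^3$ with $L$ in the 1-skeleton. A regular neighbourhood $H$ of the 1-skeleton is a handlebody, and so is its complement. Take $\Sigma=\partial H$, with $H$ on the upper side, and let $x$ be a cut system for the complement.

Choose a maximal tree of the 1-skeleton containing all the edges but one of each component $L_i$. The meridians of the edges outside the tree form a cut system $z=m\cup w$ for $H$. Here $m_i$ is the meridian of the omitted edge of $L_i$, and $w$ consists of the other $g-k$ meridians.

Let $l_i\subset\Sigma$ be a parallel of $L_i$ representing its framing. We draw the $l_i$ disjointly, so that $l_i$ crosses $m_i$ once and meets no other curve of $z$. With the surface framing, $l=\bigcup_i l_i$ is isotopic to $L$ in $M(x,z)=S^3$.

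Cutting $H$ along the discs bounded by $w$ leaves a boundary connected sum of tubular neighbourhoods of the $L_i$. Surgery replaces these by solid tori with meridians $l_i$. Thus $y=l\cup w$ is a cut system and $M(x,y)\cong M$.

\begin{definition}[Adapted diagrams]
The augmented diagram $(x,\ y=l\cup w,\ z=m\cup w)$ is said to be adapted to $L$.
\end{definition}

\subsection{The invariant associated to a Heegaard diagram}

\begin{theorem}[Heegaard diagrams and Reshetikhin-Turaev invariants]\label{main}
Let $(x,y,z)$ be any augmented diagram of $M$, of genus $g$, and let
$$\J_M=\frac{\ev{\delta_y\delta_x}}{\ev{\delta_z\delta_x}}.$$
\begin{enumerate}
\item[(i)] The denominator equals $\Delta$, and $\J_M$ depends only on $M$.
\item[(ii)] If $\C$ is modular, then $\J_M=RT(M)\,RT(-M)$.
\item[(iii)] If moreover the diagram is adapted to a link $L$ with $k$ components, then
$$RT(M)=\kappa^{-\sigma(L)}D^{k-2g}\;\frac{\ev{\delta_z\delta_y\delta_x}}{\ev{\delta_z\delta_x}}.$$
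\end{enumerate}
\end{theorem}

\noindent{\bf Remark 1:} The equality $\J_M=RT(M)$ of \cite{Bu} fails at every level. For $q=e^{i\pi/r}$ with $r\geq3$, the colours are $n=0,\dots,r-2$, and
$$d_n=\frac{\sin((n+1)\pi/r)}{\sin(\pi/r)},\qquad \theta_n=e^{i\pi n(n+2)/2r},\qquad \Delta\geq2,\qquad|\kappa|=1.$$
Let $L$ be the unknot with framing $4r$. Since $\theta_n^{4r}=1$, we have $[\delta_L]=\Delta$. The resulting lens space has $|RT(M)|=\sqrt\Delta$ but $\J_M=\Delta$. Its first Betti number is zero, so renormalizing $RT$ by a phase or by a factor $c^{b_1(M)}$ does not help. The argument of \cite{Bu} trades the curves $y$ for the curves $z$ and one copy of a surgery link. Equation (\ref{chain}) shows that there are two copies.

\medskip
\noindent{\bf Remark 2:} The failure can also be checked in the matrix notation of \cite{Bu}, independently of our proof. Take $r=3$. The measure of a monomial vanishes unless each edge occurs an even number of times with colour $1$. So in a nonzero term the curves of colour $1$ add up to zero in $H_1(\Sigma;{\bf Z}/2)$. Consider the genus one diagram of surgery on the unknot with framing $3$. The curves $x$ and $y$ are independent modulo $2$, and so are $x$ and $z$. Hence numerator and denominator both equal $\ev{1}$, and $\J_M=1$. On the other hand $RT(M)=(1+i^3)/(1+i)=-i$.

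\medskip
The theorem follows from three lemmas.

\begin{lemma}[Invariance]\label{invariance}
The number $\ev{\delta_y\delta_x}$ depends only on $M(x,y)$. For $S^3$ it equals $\Delta$.
\end{lemma}

\proof The systems $x$ and $y$ lie at different heights, so they can be isotoped independently. Slides are covered by Lemma \ref{slide}, and diffeomorphisms by Lemma \ref{lattice}.

For a stabilization, choose a lattice $G$ which contains $x$ and $y$, and attach the new handle inside a face $f$. Add to $G$ the two loops $a,b$ and an edge joining their common point to $G$. The boundary of the new face is the band sum of $\partial f$ with the boundary of a neighbourhood of $a\cup b$. The latter curve is itself a band sum of two parallels of $a$. So, at the height of $a$, two slides over $\delta_a$ turn the new face curve back into $\partial f$. The bands of $a$ and $b$ now carry only $\delta_a$ and $\delta_b$ respectively. By (\ref{cut}) only their trivial colours contribute, and what remains is the correlation function before stabilization.

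Singer's theorem gives the first assertion. For $S^3$, use the empty diagram on the sphere and the lattice with a single vertex. There is one face curve, a $0$-framed unknot, and its value is $\sum_\alpha d_\alpha^2=\Delta$. \cqfd

This proves (i).

\begin{lemma}[Evaluation in the sphere]\label{sphere}
Suppose that $M(x,z)\cong S^3$. Let $A$ be a coloured framed link in $\Sigma\times I$, and let $[A]$ be its value as a link in this sphere. Then for every $B$,
$$\ev{B\,\delta_z\,A\,\delta_x}=[A]\;\ev{B\,\delta_z\delta_x}.$$
\end{lemma}

\proof In each handlebody choose a spine, a wedge of circles dual to the discs bounded by its cut system. The complement of the two spines is a product $\Sigma\times(0,1)$. We identify it with the layer between $\delta_x$ and $\delta_z$.

In $S^3$, the link $A$ can be isotoped into a small ball of this layer. A generic isotopy crosses the spines finitely many times, away from their vertices. Each crossing changes $A$ by a band sum with a parallel of some $x_i$ or $z_i$. By Lemma \ref{slide} this preserves the correlation function. Once $A$ is in the ball, a local relation replaces it by the scalar $[A]$. \cqfd

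\begin{lemma}[Factorization]\label{identification}
Let $\C$ be modular, and let $(x,y,z)$ be adapted to a link $L$ with $k$ components. Then
$$\ev{\delta_y\delta_x}=\Delta^{1-k}\,[\delta_L]\,[\delta_{\bar L}].$$
\end{lemma}

\proof We first show that
\begin{equation}\label{sandwich}
\delta_l\,\delta_z\,\delta_l=\Delta^k\,\delta_y
\end{equation}
inside any correlation function. The two copies of $l_i$ bound a vertical annulus. This annulus is pierced once by $m_i$ and by nothing else. Slide the lower copy over the upper one, along a vertical band in the annulus. It becomes the boundary of the annulus cut open, which is a $0$-framed meridian of $m_i$. Encircling now erases both this curve and $\delta_{m_i}$, with a factor $\Delta$. Doing this for each $i$ leaves $\Delta^k\delta_l\delta_w=\Delta^k\delta_y$.

In $M(x,z)=S^3$ the framed link $l$ is $L$. The reflection of $I$ induces an orientation reversing diffeomorphism $M(z,x)\to M(x,z)$ which fixes $l$. So in the sphere $M(z,x)$ the framed link $l$ is $\bar L$. Therefore
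\begin{equation}\label{chain}
\begin{aligned}
\Delta^k\,\ev{\delta_y\delta_x}
&=\ev{\delta_l\,\delta_z\,\delta_l\,\delta_x}&&\mbox{by (\ref{sandwich})}\\
&=[\delta_L]\;\ev{\delta_l\,\delta_z\,\delta_x}&&\mbox{by Lemma \ref{sphere} for }(x,z)\\
&=[\delta_L]\;\ev{\delta_x\,\delta_l\,\delta_z}&&\mbox{by Lemma \ref{trace}}\\
&=[\delta_L]\,[\delta_{\bar L}]\;\ev{\delta_x\delta_z}&&\mbox{by Lemma \ref{sphere} for }(z,x).
\end{aligned}
\end{equation}
The last correlation function equals $\Delta$ by Lemma \ref{invariance}. \cqfd

\noindent{\sl End of the proof of Theorem \ref{main}:} By (i), we may compute $\J_M$ on an adapted diagram. Lemma \ref{identification} and (\ref{square}) then give (ii).

By Lemma \ref{sphere}, the ratio in (iii) is the value of $\delta_y$ in $M(x,z)=S^3$. The $g-k$ curves $w$ bound disjoint discs in $H$ which miss $l$. They therefore form a $0$-framed unlink, split from $l$. Hence $[\delta_y]=D^{2g-2k}[\delta_L]$, which is (iii). \cqfd

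\subsection{Wilson loops in the three dimensional theory}

In the topological limit, the three dimensional theory of \cite[Section 4.3]{Bu} assigns to a coloured link $A\subset\Sigma\times I$ the number $\ev{\delta_y\,A\,\delta_x}$. It may also include further curves which bound discs in the handlebodies. As in Lemma \ref{sphere}, each of these slides to a small unknot and contributes a factor $\Delta$, so we omit them.

If $M$ is obtained by surgery on $L$ and $A$ lies in the exterior of $L$, then by definition $RT(M,A)=\kappa^{-\sigma(L)}D^{-k}[A\cup\delta_L]$. The formula of \cite{Bu} for normalized expectation values needs no correction.

\begin{proposition}[Wilson loops]
Let $\C$ be modular and $M=M(x,y)$. If $\J_M\neq0$, then
$$\frac{\ev{\delta_y\,A\,\delta_x}}{\ev{\delta_y\delta_x}}=\frac{RT(M,A)}{RT(M)}.$$
\end{proposition}

\proof Let $K\subset M$ consist of the cores of the surgery tori, framed by the meridians of $L$. Let $c$ consist of $0$-framed meridians of the components of $K$. Surgery on $K$ gives back $S^3$ and turns $A\cup c$ into $A\cup L$. By general position we may place $A\cup K\cup c$ in $\Sigma\times I$.

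The proof of Lemma \ref{sphere} applies to this sphere once the cores of the new surgery tori are added to the spines, since crossing such a core is a slide over a component of $K$. Encircling, followed by that argument, gives
$$\Delta^k\,\ev{\delta_y\,A\,\delta_x}
=\ev{\delta_y\,(A\cup\delta_c\cup\delta_K)\,\delta_x}
=[A\cup\delta_L]\;\ev{\delta_y\,\delta_K\,\delta_x}.$$
Divide by the same identity with $A$ erased. \cqfd

\begin{thebibliography}{99}
\bibitem{AGS} A.Yu. Alekseev, H. Grosse, V. Schomerus, {\sl Combinatorial quantization of the Hamiltonian Chern-Simons theory I, II}, Comm. Math. Phys. 172 (1995) 317--358 and 174 (1996) 561--604.
\bibitem{AS} A.Yu. Alekseev, V. Schomerus, {\sl Representation theory of Chern-Simons observables}, arXiv:q-alg/9503016.
\bibitem{BGM} J.W. Barrett, J.M. Garc\'\i a-Islas, J. Faria Martins, {\sl Observables in the Turaev-Viro and Crane-Yetter models}, arXiv:math/0411281.
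\bibitem{BP} J.S. Birman, J. Powell, {\sl Special representations for 3-manifolds}, in Geometric Topology (Athens, Ga., 1977), Academic Press, 1979, 23--51.
\bibitem{Bo} D.V. Boulatov, {\sl Quantum deformation of lattice gauge theory}, arXiv:hep-th/9604117.
\bibitem{Bu} E. Buffenoir, {\sl Chern-Simons theory on a lattice and a new description of 3-manifolds invariants}, arXiv:q-alg/9509020.
\bibitem{BR1} E. Buffenoir, Ph. Roche, {\sl Two dimensional lattice gauge theory based on a quantum group}, Comm. Math. Phys. 170 (1995) 669--698.
\bibitem{BR2} E. Buffenoir, Ph. Roche, {\sl Link invariants and combinatorial quantization of Hamiltonian Chern-Simons theory}, arXiv:q-alg/9507001.
\bibitem{BFK1} D. Bullock, C. Frohman, J. Kania-Bartoszy\'nska, {\sl Topological interpretations of lattice gauge field theory}, Comm. Math. Phys. 198 (1998) 47--81.
\bibitem{BFK2} D. Bullock, C. Frohman, J. Kania-Bartoszy\'nska, {\sl The Yang-Mills measure in the Kauffman bracket skein module}, arXiv:math/0005218.
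\bibitem{Cl} B. Clark, {\sl The Heegaard genus of manifolds obtained by surgery on links and knots}, Internat. J. Math. Math. Sci. 3 (1980) 583--589.
\bibitem{FR} V.V. Fock, A.A. Rosly, {\sl Poisson structure on moduli of flat connections on Riemann surfaces and $r$-matrix}, arXiv:math/9802054.
\bibitem{Li1} W.B.R. Lickorish, {\sl A representation of orientable combinatorial 3-manifolds}, Ann. of Math. 76 (1962) 531--540.
\bibitem{Li2} W.B.R. Lickorish, {\sl The skein method for three-manifold invariants}, J. Knot Theory Ramifications 2 (1993) 171--194.
\bibitem{RT} N. Reshetikhin, V.G. Turaev, {\sl Invariants of 3-manifolds via link polynomials and quantum groups}, Invent. Math. 103 (1991) 547--597.
\bibitem{Ro} J. Roberts, {\sl Skein theory and Turaev-Viro invariants}, Topology 34 (1995) 771--787.
\bibitem{Si} J. Singer, {\sl Three-dimensional manifolds and their Heegaard diagrams}, Trans. Amer. Math. Soc. 35 (1933) 88--111.
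\bibitem{Tu} V.G. Turaev, {\sl Quantum Invariants of Knots and 3-Manifolds}, de Gruyter, 1994.
\bibitem{Wa} K. Walker, {\sl On Witten's 3-manifold invariants}, preprint, 1991.
\bibitem{W} E. Witten, {\sl Quantum field theory and the Jones polynomial}, Comm. Math. Phys. 121 (1989) 351--399.
\end{thebibliography}

\end{document}
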